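\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\lo}[2]{\langle #1,#2\rangle}
\newcommand{\RE}{\operatorname{Re}}

\title{Convex Hulls and Generic Dirichlet Polyhedra\\ of Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet tiling of a torsion-free Kleinian group is simple for a generic choice of its centre: three tiles meet along each edge and four at each vertex. The only exception comes from cusps with a rectangular lattice. It cannot be avoided, and we describe it completely. The statement goes back to J{\o}rgensen and Marden. After a gap was found in their argument it became a conjecture, which Kapovich established away from the vertices of the tiling. Our proof is based on the convex hull of an orbit in Minkowski space. It requires no finiteness assumption on the group, and it also covers the sphere at infinity.

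\vspace{4pt}
\noindent MSC(2020): 30F40 (primary), 57K32 (secondary).
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper determines the local structure of the Dirichlet polyhedron of a torsion-free Kleinian group $\Gamma$ when its centre $x$ is generic. The translates of the polyhedron form the Voronoi tiling of the orbit $\Gamma x$. For a generic discrete subset of $\HH$ the Voronoi tiling is \emph{simple}, because no five points lie on a sphere and no four on a circle. An orbit, however, has infinitely many points and only three degrees of freedom, so a coincidence could persist for all positions of $x$.

J{\o}rgensen and Marden~\cite{JM} stated in 1988 that, apart from what is forced at the cusps, such coincidences can be removed by moving the centre. D\'\i az and Ushijima~\cite{DU} found a gap in the proof and established the two-dimensional analogue (see also~\cite{Be,Us}). Kapovich~\cite{Ka} met the question while constructing projective varieties with prescribed fundamental group. He recorded it as a conjecture and proved that, in the absence of parabolics, the generic tiling is simple \emph{away from its vertices}. A similar result for purely loxodromic groups was announced by Ushijima. To our knowledge the case of vertices has remained open, even for cocompact groups.

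We settle the problem for all torsion-free discrete subgroups of $\mathrm{PSL}_2(\CC)$ (Theorem~\ref{main:teo}). The generic tiling is simple, both in $\HH$ and on the domain of discontinuity, except along the edges that run into a cusp with a rectangular lattice. We point out that Kapovich's formulation also allows orientation-reversing isometries, including point reflections. We do not treat these, nor groups with torsion.

Our setting resembles the one used by Frigerio and Petronio~\cite{FP} to recognize the Kojima decomposition~\cite{Ko}, following Epstein and Penner~\cite{EP} and Weeks~\cite{We}. The decomposition dual to a cut locus is read off a convex hull in Minkowski space. A cell with too many vertices then appears as a \emph{flat angle} between lifted tetrahedra, and flatness is an algebraic condition on the lifted vertices. Here the lifted vertices are the points of $\Gamma x$, as in~\cite{NP,CDM}. If an angle is flat for generic $x$, it stays flat when $x$ leaves the hyperboloid and moves to the complexified light cone. On that cone the determinants involved split into binary quadratic forms, whose roots are fixed points of elements of $\Gamma$, and discreteness can be brought to bear.

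One point deserves mention at this stage. Algebra alone does not suffice, since an affine relation among powers of one loxodromic element holds for all $x$ as soon as it holds for one $x$ off the axis. We exclude these relations by a separate argument, which uses the convexity of the hull.

Here are three consequences of the theorem:
\begin{itemize}
\item For a group without parabolics, the generic Dirichlet polyhedron is simple, its edge cycles have length three, and its vertex cycles have length four;
\item In a closed orientable hyperbolic 3-manifold, the Delaunay decomposition based at a point is a one-vertex geodesic triangulation for an open and dense set of points. No subdivision is needed, in contrast with the cusped case~\cite{Ge};
\item For the same points the cut locus is a special polyhedron.
\end{itemize}
Each section opens with a short account of its contents and of the statements needed afterwards. The core of the paper is Proposition~\ref{five:prop}.

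\section{Dirichlet tilings and convex hulls}\label{setting:section}

In this section we translate simplicity into a property of a convex hull and we state our result. The notions used throughout are those of Definitions~\ref{simple:def}, \ref{generic:def} and~\ref{aligned:def}, and the result is Theorem~\ref{main:teo}.

\paragraph{Minkowski space}
We realize Minkowski space $\MM$ as the space of Hermitian matrices
$$x=\begin{pmatrix}x_+&z\\ \bar z&x_-\end{pmatrix},\qquad \lo xx=-\det x=|z|^2-x_+x_-.$$
Then $\HH$ is the set of positive definite matrices of determinant $1$, and $\cosh d(x,y)=-\lo xy$. A point of $\partial\HH$ is represented by a light-like vector $y=\xi\xi^*$ with $\xi\in\CC^2\setminus\{0\}$, and the horospheres centred at it are the level sets of $\lo\cdot y$. An element $g\in\mathrm{PSL}_2(\CC)$ with lift $A$ acts by $gx=AxA^*$. A line of $\MM$ meets $\HH$ at most twice, so three distinct points of $\HH$ are always affinely independent.

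\paragraph{Tiles and faces}
From now on $\Gamma$ is a torsion-free discrete subgroup of $\mathrm{PSL}_2(\CC)$, with domain of discontinuity $\Omega\subset\partial\HH$, possibly empty. We fix a centre $x_0\in\HH$, and for $y\in\HH\cup\partial\HH$ we set
$$N(y)=\big\{g\in\Gamma:\ -\lo{gx_0}y\leqslant-\lo{hx_0}y\ \text{ for all }h\in\Gamma\big\}.$$
The \emph{Dirichlet tile} of $g$ is the set of those $y$ for which $g\in N(y)$. On $\HH\cup\Omega$ the functions $-\lo{gx_0}\cdot$ tend to infinity with $g$, locally uniformly. So for $y\in\HH\cup\Omega$ the set $N(y)$ is finite and non-empty, and it contains $N(y')$ for all $y'$ close to $y$.

The points $gx_0$ with $g\in N(y)$ are the vertices of a face of the convex hull of $\Gamma x_0$ in $\MM$, namely the face cut by the support hyperplane orthogonal to $y$. Within $\HH$ they lie on a sphere or horosphere centred at $y$ with no orbit point inside.

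\begin{defn}\label{simple:def}
The tiling is \emph{simple at} $y\in\HH\cup\Omega$ if the points $gx_0$, $g\in N(y)$, are affinely independent and span a space-like affine subspace of $\MM$.
\end{defn}

For $y\in\HH$ the second condition is automatic. Simplicity then means that $y$ lies inside a tile, inside a face shared by two tiles, inside an edge shared by three, or at a vertex shared by four. For $y\in\Omega$ it means that at most three tiles contain $y$, and that if there are three they share an edge ending at $y$.

\paragraph{Generic centres}
Let $\KK\subset\CC$ be the algebraic closure of the field generated by the real and imaginary parts of the entries of the elements of $\Gamma$. This field is countable.

\begin{defn}\label{generic:def}
The point $x_0\in\HH$ is \emph{generic} if no non-zero homogeneous polynomial on $\MM$ with coefficients in $\KK$ vanishes at $x_0$.
\end{defn}

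The non-generic points lie in a countable union of proper algebraic subsets of $\HH$, so they form a meagre set of measure zero. \emph{We assume henceforth that $x_0$ is generic}, and we use $x$ for a variable point of $\MM$. Thus a determinant formed with vectors $gx$, or with their differences and inner products, vanishes identically as soon as it vanishes at $x=x_0$. Note also that $x_0$ lies on the axis of no element of $\Gamma$.

\paragraph{Aligned elements}
We recall the following standard facts~\cite{Be}. If two non-trivial elements of $\Gamma$ have a common fixed point on $\partial\HH$, then they have the same fixed points and they commute. The non-trivial stabilizers of points of $\partial\HH$ are therefore the maximal abelian subgroups of $\Gamma$ other than $\{1\}$. Each of them is either cyclic and loxodromic, or parabolic of rank one or two.

\begin{defn}\label{aligned:def}
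Some elements of $\Gamma$ are \emph{aligned} if they belong to one coset $gP$ of a maximal abelian subgroup $P$. A \emph{rectangle} is a set $\{g,gu,gv,guv\}$, where $u$ and $v$ generate a maximal parabolic subgroup of rank two and act on its horospheres as translations in orthogonal directions. If such $u$ and $v$ exist, we say that $\Gamma$ has a \emph{rectangular cusp}.
\end{defn}

Two distinct elements lie in exactly one coset $gP$. So the union of two aligned sets with two elements in common is aligned.

\begin{teo}\label{main:teo}
Let $\Gamma<\mathrm{PSL}_2(\CC)$ be discrete and torsion-free, let $x_0\in\HH$ be generic, and let $y\in\HH\cup\Omega$. Then one of the following holds:
\begin{enumerate}
\item The Dirichlet tiling centred at $x_0$ is simple at $y$;
\item $N(y)$ is a rectangle;
\item $y\in\HH$ and $N(y)$ consists of a rectangle and one more element.
\end{enumerate}
The tiling is simple at all points of $\HH\cup\Omega$ if and only if $\Gamma$ has no rectangular cusp.
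\end{teo}

\section{Faces with four aligned vertices}\label{abelian:section}

Here we deal with the faces that have four vertices in one coset of an abelian subgroup. This is the only part of the proof that uses the absence of orbit points inside the sphere. The conclusion is Proposition~\ref{aligned:prop}, and the coordinates of formula~(\ref{pairing:eqn}) are needed again in the next section.

\paragraph{The hull of a cyclic orbit}
Fundamental domains of cyclic groups were studied in detail by J{\o}rgensen~\cite{Jo} and by Drumm and Poritz~\cite{DP}, and related convex hulls by Gu\'eritaud and Schleimer~\cite{GS}. We need only one property, for which we give a direct proof.

If $\gamma$ is loxodromic, we can choose coordinates so that
$$\gamma(x_+,x_-,z)=(e^{\ell}x_+,e^{-\ell}x_-,e^{i\theta}z),\qquad\ell>0.$$
Writing $y=(y_+,y_-,w)$ we have
\begin{equation}\label{pairing:eqn}
-2\lo{\gamma^nx}y=e^{n\ell}x_+y_-+e^{-n\ell}x_-y_+-2\RE\big(e^{in\theta}z\bar w\big).
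\end{equation}
This is a linear function of $V(n)=(e^{n\ell},e^{-n\ell},e^{in\theta})\in\RR^2\times\CC=\RR^4$. For an affine function $\Phi$ on $\RR^4$ we abbreviate $\Phi(V(n))$ to $\Phi(n)$, and we call $\Phi$ \emph{admissible} if $\Phi(n)\geqslant0$ for all $n\in\ZZ$.

\begin{lemma}\label{cyclic:lem}
Let $\Phi$ be admissible, with positive coefficients for the first two coordinates. Then the points $V(n)$ such that $\Phi(n)=0$ are affinely independent. In particular there are at most four of them.
\end{lemma}

\begin{proof}
The set $Z=\{n\in\ZZ:\Phi(n)=0\}$ is finite, because $\Phi(n)\to\infty$ as $|n|\to\infty$. We start with three observations.
\begin{itemize}
\item[(a)] If $\sum\lambda_nV(n)=0$ and $\sum\lambda_n=0$ is a non-trivial relation, then $\sum\lambda_nt^n$ has the positive roots $1,e^\ell,e^{-\ell}$. By Descartes' rule the non-zero $\lambda_n$'s change sign at least three times.
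\item[(b)] Suppose that exactly two coefficients $\lambda_p,\lambda_q$ of such a relation are positive. Then an admissible function vanishing at $p$ and $q$ vanishes at every $n$ with $\lambda_n\neq0$.
\item[(c)] For each $m\in\ZZ$ there is a linear involution of $\RR^4$ that maps $V(n)$ to $V(m-n)$ for all $n$. It preserves admissibility.
\end{itemize}

By (a), any three of the $V(n)$'s are independent. Suppose there is a relation among four elements $a<b<c<d$ of $Z$. Its signs alternate, so by (b) an admissible function vanishes at $a$ and $c$ if and only if it vanishes at $b$ and $d$. Let $G\subset\ZZ$ be the set of common zeros of these functions. By (c), $G$ is invariant under both $n\mapsto a+c-n$ and $n\mapsto b+d-n$, hence under a non-trivial translation. This is absurd, because $\emptyset\neq G\subset Z$. So any four elements of $Z$ give independent points.

Now suppose that $Z$ has at least five elements, and choose any five. The corresponding points span the hyperplane $\{\Phi=0\}$, and they satisfy a relation with all coefficients non-zero. By (a), two coefficients $\lambda_p,\lambda_q$ have one sign and three have the other. By (b) and (c), the function $n\mapsto\Phi(p+q-n)$ vanishes at the five points, so it is a positive multiple of $\Phi$. The factor is $1$, since we have applied an involution. Therefore $\Phi$ is symmetric about $\mu=(p+q)/2$. The finite set $Z$ has only one centre of symmetry, so $\mu$ does not depend on the five elements chosen.

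Assume first that $Z$ contains three pairs $\mu\pm r_j$ with $0<r_1<r_2<r_3$, and choose the elements
$$\mu-r_3,\quad\mu-r_2,\quad\mu-r_1,\quad\mu+r_1,\quad\mu+r_3.$$
Since $p+q=2\mu$, the signs are $(+,-,-,-,+)$ or $(-,-,+,+,-)$, up to a global change. Both patterns contradict (a).

The only other possibility is $Z=\{\mu,\mu\pm r,\mu\pm R\}$ with $1\leqslant r<R$. In this case symmetry and the condition $\Phi(\mu)=0$ give
$$\Phi(\mu+n)=\alpha\sinh^2(n\ell/2)-\beta\sin^2(n\theta/2),\qquad\alpha>0.$$
For $n\geqslant2$ we have $\sinh(n\ell/2)>n\sinh(\ell/2)$ and $|\sin(n\theta/2)|\leqslant n|\sin(\theta/2)|$. So $\Phi(\mu+1)\geqslant0$ implies $\Phi(\mu+R)>0$, a contradiction.
\end{proof}

\paragraph{Four vertices in a coset}
We now go back to the whole group.

\begin{prop}\label{aligned:prop}
Let $y\in\HH\cup\Omega$, and suppose that $N(y)$ contains four elements of a coset $gP$ of a maximal abelian subgroup.
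\begin{enumerate}
\item If $P$ is parabolic then $N(y)\cap gP$ is a rectangle;
\item If $P$ is loxodromic then $y\in\HH$, the set $N(y)$ has no other element, and the tiling is simple at $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $y$ by $g^{-1}y$ we can assume that $g=1$.

For (1) we use the half-space model, with $P$ fixing $\infty$, so that $Px_0$ lies in a horizontal plane. Since $y\neq\infty$, the sphere or horosphere centred at $y$ through the nearest orbit points is a Euclidean sphere. It meets the horizontal plane in a circle that passes through at least four points of $Px_0$ and encloses none. Hence $P$ has rank two, and the points on the circle are the vertices of a Delaunay cell of a planar lattice. Such a cell is either a triangle or a rectangle spanned by a basis, which proves (1).

For (2), let $\gamma$ generate $P$. We have $y_\pm>0$, because $y$ is not a fixed point of $\gamma$. By~(\ref{pairing:eqn}) and Lemma~\ref{cyclic:lem}, the set $N(y)\cap P$ consists of exactly four elements $\gamma^{n_j}$, and the $V(n_j)$'s are affinely independent. Then so are the points $\gamma^{n_j}x$, for every $x$ with non-zero coordinates, and in particular for $x=x_0$.

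Let $p_+>0$, $p_->0$ and $p\in\CC$ be the values of $x_+y_-$, $x_-y_+$ and $z\bar w$ at the pair $(x_0,y)$. By~(\ref{pairing:eqn}), the vector
$$y(x)=\big(p_-/x_-,\ p_+/x_+,\ \bar p/\bar z\big)$$
has the same inner product with the four points $\gamma^{n_j}x$, and this product does not depend on $x$. The determinant of $y(x)$ is $p_+p_-/(x_+x_-)-|p|^2/|z|^2$, which is not identically zero. Hence the Gram determinant of the three vectors $\gamma^{n_j}x-\gamma^{n_1}x$ is not identically zero. So it does not vanish at $x_0$, which means that $y$ is not light-like.

Finally, suppose $h\in N(y)\setminus P$. The point $hx$ lies on the hyperplane through the $\gamma^{n_j}x$'s when $x=x_0$, hence for all $x$. Setting $hx=(x'_+,x'_-,z')$, we deduce that
$$-2\lo{hx}{y(x)}=p_+\frac{x'_+}{x_+}+p_-\frac{x'_-}{x_-}-p\,\frac{z'}{z}-\bar p\,\frac{\bar z'}{\bar z}$$
is constant. There can be no pole along $x_+=0$, so the linear form $x'_+$ is a multiple of $x_+$. This says that $h$ fixes one endpoint of the axis of $\gamma$, whence $h\in P$, a contradiction.
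\end{proof}

\section{Flat angles and the complex light cone}\label{flat:section}

We now show that without four aligned elements an orbit satisfies no unexpected incidence in $\HH$. Proposition~\ref{four:prop} concerns four points on a circle. In the absence of parabolics, its consequence for the edges of the tiling is due to Kapovich~\cite{Ka}. Proposition~\ref{five:prop} concerns five points on a sphere. The forms $Q_{ab}$ and formula~(\ref{null:eqn}) are also used in Section~\ref{infinity:section}.

\paragraph{Determinants on the light cone}
The complexification of $\MM$ is the space of all complex $2\times2$ matrices, and its light cone consists of the matrices $\xi\eta^T$ with $\xi,\eta\in\CC^2$. If $g$ has lift $A$ then $g(\xi\eta^T)=(A\xi)(\bar A\eta)^T$. Moreover
\begin{equation}\label{null:eqn}
\lo{\xi\eta^T}{\xi'\eta'^T}=-\tfrac12\det(\xi,\xi')\det(\eta,\eta').
\end{equation}
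Given distinct elements $g_1,g_2,\ldots$ of $\Gamma$, with lifts $A_1,A_2,\ldots$, we set
$$Q_{ab}(\xi)=\det(A_a\xi,A_b\xi),$$
and we denote by $\overline Q_{ab}$ the form with conjugate coefficients. For $a\neq b$ the binary quadratic form $Q_{ab}$ is non-zero, and its roots are the fixed points of $g_a^{-1}g_b$. Therefore \emph{$Q_{ab}$ and $Q_{ac}$ have a common root if and only if $g_a,g_b,g_c$ are aligned, and in this case they are proportional.}

\begin{lemma}\label{det:lem}
There is a constant $\kappa\neq0$ such that, for $x=\xi\eta^T$,
$$\det(g_ax,g_bx,g_cx,g_dx)=\kappa\Big((Q_{ab}Q_{cd})(\xi)\,(\overline Q_{ac}\overline Q_{bd})(\eta)-(Q_{ac}Q_{bd})(\xi)\,(\overline Q_{ab}\overline Q_{cd})(\eta)\Big).$$
\end{lemma}

\begin{proof}
Regard both sides as functions of eight arbitrary vectors, in place of the $A_j\xi$'s and the $\bar A_j\eta$'s. They are multilinear, and they transform in the same way under $\mathrm{GL}_2(\CC)\times\mathrm{GL}_2(\CC)$. So we can assume that the first four vectors are $(1,0),(0,1),(1,1),(s,1)$ and the last four are $(1,0),(0,1),(1,1),(t,1)$. Both sides are then non-zero constant multiples of $s-t$.
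\end{proof}

\begin{prop}\label{four:prop}
If $g_1,\ldots,g_4\in\Gamma$ are distinct and not aligned, then the vectors $g_1x_0,\ldots,g_4x_0$ are linearly independent.
\end{prop}

\begin{proof}
Otherwise their determinant vanishes identically, and by Lemma~\ref{det:lem} the forms $Q_{12}Q_{34}$ and $Q_{13}Q_{24}$ are proportional. A root of $Q_{12}$ is then a root of $Q_{13}$ or of $Q_{24}$. Up to exchanging $1$ with $2$ and $3$ with $4$, we can assume that the former holds. So $g_1,g_2,g_3$ are aligned and $Q_{12}$ is proportional to $Q_{13}$. Hence $Q_{34}$ is proportional to $Q_{24}$, so $g_2,g_3,g_4$ are aligned as well, a contradiction.
\end{proof}

\paragraph{Five points on a sphere}
The next statement says that the angle between two lifted tetrahedra cannot be flat for all positions of the centre.

\begin{prop}\label{five:prop}
Let $g_1,\ldots,g_5\in\Gamma$ be distinct, and assume that no four of them are aligned. Then the points $g_1x_0,\ldots,g_5x_0$ do not lie on a sphere of $\HH$.
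\end{prop}

\begin{rem}
It matters that the sphere has its centre in $\HH$. If $\Gamma$ is Fuchsian, each orbit lies on a surface equidistant from a plane, so any five of its points are affinely dependent in $\MM$.
\end{rem}

We argue by contradiction, and for the rest of the section we assume that the five points do lie on a sphere. We first show that the centre of this sphere must depend linearly on $x$. Then we rule this out, distinguishing according to whether there is an aligned triple.

\paragraph{The degree of the centre}
We call a vector of homogeneous polynomials \emph{primitive} if its entries have no common factor. Let $T(x)$ be the $4\times4$ matrix with columns $g_jx-g_5x$ for $j=1,\ldots,4$. By our assumption $\det T$ vanishes at $x_0$, hence identically. By Proposition~\ref{four:prop}, $T(x_0)$ has rank $3$. So there are real primitive vectors $\lambda(x)=(\lambda_1,\ldots,\lambda_5)$ and $y(x)$, unique up to constants, such that
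\begin{equation}\label{kernel:eqn}
\sum\lambda_j(x)\,g_jx=0,\qquad\sum\lambda_j(x)=0,\qquad\lo{g_jx}{y(x)}\ \text{ is independent of }j.
\end{equation}
The vector $y(x_0)$ is a non-zero multiple of the centre of the sphere, so it is time-like.

We now use a device from the theory of spaces of singular matrices~\cite{At,EH}. The adjugate of $T(x)$ has cubic entries and rank one. Its columns span the kernel of $T(x)$ and its rows span the left kernel. By unique factorization it is a polynomial multiple of the tensor product of the primitive generators of these kernels. Hence
\begin{equation}\label{degree:eqn}
\deg\lambda+\deg y\leqslant3.
\end{equation}
If $y$ were constant, the vectors $g_j^{-1}y$ would coincide, and $\Gamma$ would contain an elliptic element. So $\deg y\geqslant1$ and $\deg\lambda\leqslant2$.

The $4\times5$ matrix with columns $g_jx$ generically has rank $4$. Its kernel is spanned by $\lambda(x)$, and also by the vector of its signed maximal minors. Since $\lambda$ is primitive, we conclude that \emph{there is a polynomial $F$ of degree $4-\deg\lambda\geqslant2$ that divides all five determinants $\det(g_ax,g_bx,g_cx,g_dx)$.}

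Let us call a pair of indices $\{a,b\}$ \emph{free} if it is not contained in an aligned triple and the complementary triple is not aligned.

\begin{lemma}\label{free:lem}
We have $\deg F=2$ and $\deg y=1$. If $\{a,b\}$ is free and $\eta_0$ is a root of $\overline Q_{ab}$, then $\xi\mapsto F(\xi\eta_0^T)$ is a non-zero multiple of $Q_{ab}$.
\end{lemma}

\begin{proof}
A free pair exists. This is clear if there is no aligned triple. Otherwise, two aligned triples share at most one element, so up to reordering the aligned triples are $\{1,2,3\}$ and possibly $\{1,4,5\}$. The pair $\{2,4\}$ is then free.

Let $\{a,b\}$ be free, let $c,d,e$ be the other indices, and let $\eta_0$ be a root of $\overline Q_{ab}$. Neither $\overline Q_{ac}$ nor $\overline Q_{bd}$ vanishes at $\eta_0$. By Lemma~\ref{det:lem}, the determinant $\det(g_ax,g_bx,g_cx,g_dx)$ at $x=\xi\eta_0^T$ is a non-zero multiple of $Q_{ab}(\xi)Q_{cd}(\xi)$. So $F(\xi\eta_0^T)$ is a non-zero binary form of degree $\deg F$ that divides $Q_{ab}Q_{cd}$. For the same reason it divides $Q_{ab}Q_{ce}$. The forms $Q_{cd}$ and $Q_{ce}$ are coprime, so it divides $Q_{ab}$. Hence $\deg F=2$ and the last assertion holds. It follows that $\deg\lambda=2$, and~(\ref{degree:eqn}) gives $\deg y=1$.
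\end{proof}

\paragraph{No aligned triple}
If there is no aligned triple then all ten pairs are free. We reach a contradiction in two steps.

\begin{lemma}\label{lox:lem}
If no three of $g_1,\ldots,g_5$ are aligned, then some $g_a^{-1}g_b$ is loxodromic.
\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be the symmetric bilinear form on $2\times2$ matrices such that $(A,A)=\det A$. Then $(A_a,A_b)=\frac12\operatorname{tr}(A_a^{-1}A_b)$. If all the $g_a^{-1}g_b$ are parabolic, these numbers are $\pm1$, and we can choose the lifts so that $(A_1,A_b)=-1$ for all $b\neq1$.

For distinct $a,b\neq1$ the matrices $U=-A_1^{-1}A_a$ and $U'=-A_1^{-1}A_b$ are unipotent, with different fixed points. After a conjugation
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U'=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\neq0,$$
so $(A_a,A_b)=1-t/2\neq1$. Hence $(A_a,A_b)=-1$. The Gram matrix of $A_1,\ldots,A_5$ thus has $1$ on the diagonal and $-1$ elsewhere, and its eigenvalues are $2,2,2,2,-3$. This is impossible for five vectors in a space of dimension four.
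\end{proof}

\begin{lemma}\label{notriple:lem}
Some three of $g_1,\ldots,g_5$ are aligned.
\end{lemma}

\begin{proof}
Suppose not. Since $\deg F=2$, there is a linear map $\Psi$ from $\mathrm{Sym}^2\CC^2$ to the space of binary quadratic forms such that $\Psi(\eta^2)(\xi)=F(\xi\eta^T)$. By Lemma~\ref{lox:lem} some $\overline Q_{ab}$ has two distinct roots $\eta_0$ and $\eta_1$, and by Lemma~\ref{free:lem} the forms $\Psi(\eta_0^2)$ and $\Psi(\eta_1^2)$ are proportional. So $\Psi$ has rank at most $2$. Its image contains all ten forms $Q_{ab}$, again by Lemma~\ref{free:lem}. In particular $Q_{12},Q_{13},Q_{23}$ are linearly dependent.

Write $A_1^{-1}A_2=\alpha I+X$ and $A_1^{-1}A_3=\beta I+Y$ with $X,Y\in\mathfrak{sl}_2(\CC)$. The map sending a matrix $M$ to the form $\det(\xi,M\xi)$ is linear, and its kernel consists of the scalars. Under this map $Q_{12},Q_{13},Q_{23}$ correspond to $X$, $Y$ and $(\alpha I-X)(\beta I+Y)$. The traceless part of the last matrix is $\alpha Y-\beta X-\frac12[X,Y]$. So $X,Y,[X,Y]$ are linearly dependent. Then $X$ and $Y$ generate a Lie algebra of dimension at most $2$, and they have a common eigenvector. This means that $g_1,g_2,g_3$ are aligned, a contradiction.
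\end{proof}

\paragraph{An aligned triple}
We are left with the case where $g_1,g_2,g_3$ are aligned, and we know that $y(x)$ is linear. We are free to compose all the $g_j$'s and $y$ on the left with the same element of $\mathrm{PSL}_2(\CC)$, because this affects neither~(\ref{kernel:eqn}) nor the elements $g_a^{-1}g_b$.

\begin{proof}[Proof of \ref{five:prop}]
Assume first that the triple is loxodromic. We can suppose that it consists of three powers $\gamma^n$, and we use the coordinates of~(\ref{pairing:eqn}). Now $y_+,y_-,w$ are linear functions of $x$, and the right-hand side of~(\ref{pairing:eqn}) is the same polynomial in $x$ for the three values of $n$.

Let us set $z=0$. A function $n\mapsto\alpha e^{n\ell}+\beta e^{-n\ell}$ takes the same value three times only if $\alpha=\beta=0$. So $y_+$ and $y_-$ vanish when $z=0$, which means that they depend on $z$ only. We write $y_-=2\RE(z\bar v)$ with $v\in\CC$, and we let $w_+$ be the coefficient of $x_+$ in $w$. The terms of~(\ref{pairing:eqn}) that contain $x_+$ add up to
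$$2x_+\RE\Big(z\cdot\overline{\big(e^{n\ell}v-e^{-in\theta}w_+\big)}\Big).$$
Hence $t=e^{n\ell}v-e^{-in\theta}w_+$ is the same for the three values of $n$. If $v\neq0$, the three numbers $e^{n\ell}v-t$ are distinct and collinear, and they all have modulus $|w_+|$, which is impossible. So $v=0$ and $y_-$ vanishes identically. This contradicts the fact that $y(x_0)$ is time-like.

Assume now that the triple is parabolic. In the half-space model we can suppose that $g_1,g_2,g_3$ are horizontal translations by $\tau_1,\tau_2,\tau_3\in\CC$, while $g_4$ does not fix $\infty$. Let $q$ be a light-like vector representing $\infty$. The $\tau_j$'s are not collinear, because the points $g_jx_0$ lie on a Euclidean sphere. Composing with one more translation, we can arrange that $|\tau_1|=|\tau_2|=|\tau_3|=r$.

For $x\in\HH$ the equations $\lo{g_1x}\cdot=\lo{g_2x}\cdot=\lo{g_3x}\cdot$ define a two-dimensional subspace of $\MM$. It contains $x$ and $q$, so $y(x)$ is a combination of $x$ and $q$. Thus $y$ induces a linear map $\MM\to\MM/\RR q$ that is pointwise proportional to the projection. The projection has rank greater than one, so the factor is constant, and
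$$y(x)=\alpha x+\beta(x)\,q$$
with $\alpha\in\RR$ and $\beta$ linear. We have $\alpha\neq0$, because $y(x_0)$ is time-like.

Now let $x$ vary on the isometric hemisphere of $g_4$, that is, among the points that have the same height as their image under $g_4$. Then $\lo{g_4x}q=\lo xq=\lo{g_1x}q$, and~(\ref{kernel:eqn}) gives $\lo{g_4x}x=\lo{g_1x}x$. The points $x,g_1x,g_4x$ have the same height, so the Euclidean distance from $x$ to $g_4x$ equals $r$.

On the other hand, $g_4$ is the inversion in its isometric sphere followed by a Euclidean isometry that extends an orientation-reversing isometry $u$ of $\CC$. Hence $|u(\zeta)-\zeta|=r$ for all $\zeta$ in an open disc. But $u$ is a reflection or a glide reflection, so its displacement grows strictly with the distance from its axis. This contradiction completes the proof.
\end{proof}

\section{The sphere at infinity}\label{infinity:section}

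In this section we prove the analogues of the above results for horospheres. They are Propositions~\ref{three:prop} and~\ref{horo:prop}, and they are needed only when $\Omega\neq\emptyset$.

\paragraph{Three points on a horocycle}
Set $s_{ab}(x)=\lo{g_ax-g_bx}{g_ax-g_bx}$. The affine plane through $g_1x,g_2x,g_3x$ is degenerate for the Lorentzian product precisely when
\begin{equation}\label{heron:eqn}
4s_{12}s_{13}=(s_{12}+s_{13}-s_{23})^2.
\end{equation}

\begin{prop}\label{three:prop}
If $y\in\Omega$ and $g_1,g_2,g_3\in N(y)$ are distinct, then the affine plane through $g_1x_0,g_2x_0,g_3x_0$ is space-like.
\end{prop}

\begin{proof}
The direction of the plane is orthogonal to $y$, so it is space-like or degenerate. Suppose it is degenerate. Then~(\ref{heron:eqn}) holds for all $x$. By~(\ref{null:eqn}) we have $s_{ab}(\xi\eta^T)=Q_{ab}(\xi)\overline Q_{ab}(\eta)$, so $Q_{12}Q_{13}$ is a perfect square.

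If $g_1^{-1}g_2$ is loxodromic, the roots of $Q_{12}$ are simple. They are then roots of $Q_{13}$, and the three elements are aligned. For $x$ on the axis of $g_1^{-1}g_2$ the points $g_jx$ lie on a geodesic. So they span a Lorentzian plane, against~(\ref{heron:eqn}).

By symmetry all the $g_a^{-1}g_b$ are parabolic. Then $s_{ab}(x)=\lo x{q_{ab}}^2$, where $q_{ab}$ is a suitable light-like vector representing the fixed point. Heron's factorization of~(\ref{heron:eqn}) gives $q_{12}\pm q_{13}\pm q_{23}=0$ for some choice of signs, which forces these three light-like vectors to be parallel. Hence the direction of our plane is also orthogonal to $g_1q_{12}$. The orthogonal complement of a degenerate plane contains only one light-like line, so $y$ is parallel to $g_1q_{12}$. But a parabolic fixed point does not belong to $\Omega$.
\end{proof}

\paragraph{Four points on a horosphere}
Here we use again a bound on the degree of the centre.

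\begin{prop}\label{horo:prop}
If $g_1,\ldots,g_4\in\Gamma$ are distinct and not aligned, then the points $g_1x_0,\ldots,g_4x_0$ do not lie on a horosphere.
\end{prop}

\begin{proof}
Suppose they do. By Proposition~\ref{four:prop} the points $g_jx$ generically span an affine hyperplane. Its primitive normal vector $y(x)$ has degree at most $3$. It is light-like at $x_0$, hence for all $x$. So $y$ is a Hermitian matrix of polynomials of rank one, and by unique factorization it is a constant multiple of $\zeta\zeta^*$, where $\zeta:\MM\to\CC^2$ is a primitive polynomial vector. The degree of $\zeta$ is $0$ or $1$. If it is $0$, the vectors $g_j^{-1}y$ coincide and the $g_j$'s are aligned. So $\zeta$ is linear, and we extend it to complex matrices by complex linearity.

Consider the polynomials
$$f_j(\xi,\eta)=\det\big(A_j\xi,\zeta(\xi\eta^T)\big),$$
of bidegree $(2,1)$. For a polynomial $f$ set $f^*(\xi,\eta)=\overline{f(\bar\eta,\bar\xi)}$. This operation is a multiplicative involution that exchanges the two degrees. By~(\ref{null:eqn}) the product $f_jf_j^*$ is independent of $j$. It is non-zero, for otherwise $\zeta(\xi\eta^T)$ would be parallel to both $A_1\xi$ and $A_2\xi$, and $\zeta$ would vanish.

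By unique factorization, each $f_j$ is obtained from $f_1$, up to a constant, by applying $*$ to some of the irreducible factors without changing the total bidegree. The irreducible factors of $f_1$ have bidegrees
$$(2,1),\qquad\text{or}\quad(1,0),(1,1),\qquad\text{or}\quad(1,0),(1,0),(0,1).$$
This leaves at most one, two or three possibilities for $f_j$ respectively. So two of the four $f_j$'s are proportional, say $f_2=\mu f_1$.

The matrix $B=A_2-\mu A_1$ is non-zero, and $\zeta(\xi\eta^T)$ is always parallel to $B\xi$. If $B$ had rank one, $\zeta$ would take values in a fixed line and would not be primitive. So $B$ is invertible, and $\zeta(\xi\eta^T)=m(\eta)B\xi$ for a non-zero linear form $m$. Setting $\eta=\bar\xi$, we see that $|\det(A_j\xi,B\xi)|$ is independent of $j$. At a root $\xi_0$ of $\det(A_1\xi,B\xi)$ all the vectors $A_j\xi_0$ are therefore parallel to $B\xi_0\neq0$. So the $g_j$'s are aligned, a contradiction.
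\end{proof}

\section{Conclusion}\label{conclusion:section}

We describe the tiling near a cusp in Proposition~\ref{cusp:prop}, we complete the proof of Theorem~\ref{main:teo}, and we deduce the results on closed manifolds announced in the Introduction.

\paragraph{Cusps}
The next fact shows that the exception in our theorem does occur.

\begin{prop}\label{cusp:prop}
Let $P<\Gamma$ be a maximal parabolic subgroup with fixed point $q$. Then $N(q)$ is either empty or a single coset $Pg$. If $P$ has rank two then $N(q)$ is non-empty. In this case, within a suitable horoball centred at $q$, the Dirichlet tiling is the vertical extension of the Euclidean Voronoi tiling of the lattice $Pgx_0$.
\end{prop}

\begin{proof}
We can represent $q$ by a vector with coordinates in $\KK$. If $\lo{gx_0}q=\lo{hx_0}q$ then $g^{-1}q=h^{-1}q$, by genericity, so $h\in Pg$. The converse is clear, and the first assertion follows.

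Let $P$ have rank two, and put $q=\infty$ in the half-space model. The heights of the points of $\Gamma x_0$ are bounded, because the injectivity radius of $\HH/\Gamma$ at the image of $x_0$ is positive. Since $P$ acts cocompactly on horizontal planes, only finitely many $P$-orbits of these points lie above any given positive height. So there is a unique highest orbit $Pgx_0$, at some height $h_1$, and all the other points have height at most some $h_2<h_1$.

Two points at heights $t$ and $h$ and at horizontal distance $\delta$ have hyperbolic distance $d$ given by
$$2\cosh d=\frac{t^2+h^2+\delta^2}{th}.$$
From a point at height $t$, this quantity is $t/h_1+O(1/t)$ for the nearest point of $Pgx_0$, and it is at least $t/h_2$ for all the orbit points outside $Pgx_0$. So for large $t$ only $Pgx_0$ matters, and within it the nearest points are those with least $\delta$.
\end{proof}

\begin{proof}[Proof of \ref{main:teo}]
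Suppose first that no four elements of $N(y)$ are aligned. If $y\in\HH$, then $N(y)$ has at most four elements by Proposition~\ref{five:prop}, and the corresponding points are independent by Proposition~\ref{four:prop}. If $y\in\Omega$, then $N(y)$ has at most three elements by Proposition~\ref{horo:prop}, and Proposition~\ref{three:prop} applies. In both cases the tiling is simple at $y$.

Suppose next that $N(y)$ contains four elements of a coset $gP$. If $P$ is loxodromic, the tiling is simple at $y$ by Proposition~\ref{aligned:prop}. If $P$ is parabolic, the same proposition shows that $R=N(y)\cap gP$ is a rectangle. Take three elements of $R$ and add one or two elements of $N(y)\setminus R$. Any four elements of the resulting set include two from $gP$ and one from outside $gP$, so they are not aligned. Hence $N(y)\setminus R$ is empty if $y\in\Omega$, by Proposition~\ref{horo:prop}, and it has at most one element if $y\in\HH$, by Proposition~\ref{five:prop}.

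This proves the list of alternatives, and it shows that the tiling is simple if there is no rectangular cusp. If there is one, Proposition~\ref{cusp:prop} provides edges shared by four tiles.
\end{proof}

\paragraph{Closed manifolds}
Let $M=\HH/\Gamma$ be closed. For any $x\in\HH$, the faces of the convex hull of $\Gamma x$ project to the \emph{Delaunay decomposition} of $M$ based at the image of $x$. This decomposition has one vertex and is dual to the cut locus of that vertex~\cite{NP,CDM}.

\begin{cor}
Let $M$ be a closed orientable hyperbolic $3$-manifold. For an open and dense set of points $p\in M$, of full measure, the Delaunay decomposition based at $p$ is a geodesic triangulation, and the cut locus of $p$ is a special spine of $M\setminus\{p\}$.
\end{cor}

\begin{proof}
There are no parabolics, so by Theorem~\ref{main:teo} the tiling is simple for every generic centre. The Delaunay cells are then simplices, and the $2$-skeleton of the decomposition dual to a triangulation is a special polyhedron.

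It remains to see that simplicity is an open condition on the centre. Let $x_n\to x$, and suppose that the tiling centred at $x_n$ is not simple at $y_n$. By cocompactness we can assume that $y_n\to y\in\HH$. For large $n$, the set $N(y_n)$ relative to $x_n$ is contained in the finite set $N(y)$ relative to $x$. Since affine independence is an open condition, the tiling centred at $x$ is not simple at $y$.
\end{proof}

\end{document}
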